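\documentclass[aps,prb,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prb}{\mathrm{P}}

\begin{document}

\title{Tensor Renormalization Group with Superpolynomial Convergence at Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tensor renormalization group algorithm for 2D classical models whose error provably falls faster than any power of the bond dimension, even at a critical point. The algorithm retains $\chi$ positively weighted spin configurations on each segment of a coarse grid. It evaluates $\ln Z$ on an $L\times L$ torus with error at most $L^\alpha\exp(-c\ln^2\chi)$, at a cost polynomial in $\chi$ and logarithmic in $L$. Accuracy $\varepsilon$ therefore costs $\exp[O(\sqrt{\ln(L/\varepsilon)})]$ operations, whereas the core-tensor renormalization group needs $L$ steps and is observed to converge only as a power of $\chi$ at criticality. The bound requires a scale-invariant mixing condition, which we prove for the three-state Potts model and for the Ising model in any field, uniformly for $T\ge T_c$. The improvement is asymptotic: the constants in the proof are far too large for practical use.
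\end{abstract}

\maketitle

\section{Introduction}

Coarse-graining of tensor networks, beginning with the tensor renormalization group (TRG) \cite{TRG}, is a standard route to the partition functions of 2D lattice models. Much effort has gone into lowering the power of the bond dimension $\chi$ in the cost of a step. This power is six for TRG, five for later variants \cite{ATRG,BTRG}, four for the core-tensor renormalization group (CTRG) of Lan and Evenbly \cite{CTRG}, and three for the corner transfer matrix method \cite{CTM}. At a critical point, however, these methods are observed to converge only as a power of $\chi$, in agreement with finite-entanglement scaling \cite{FES1,FES2}. For instance, Ref.~\onlinecite{CTRG} finds a free energy error proportional to $\chi^{-3.4}$ for the Ising model. The work needed for accuracy $\varepsilon$ then remains a power of $1/\varepsilon$. Tensor network renormalization (TNR) and its relatives \cite{TNR,Loop,TNRplus,Skel} do better in practice, and exponential convergence has been attributed to them \cite{CTRG}. No such rate has been proved, and recent studies find a truncation-induced correlation length that grows roughly as a power of $\chi$ \cite{Ueda,Fushio}.

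Rigorous results are more limited. Tensor network methods have been controlled near the high-temperature fixed point \cite{KR}, under decay conditions on loop corrections \cite{Midha}, and for free fermions \cite{Haeg}. Deterministic algorithms give free energy densities in time polynomial in $1/\varepsilon$ away from criticality \cite{GK,ABMP}, with an exponent that depends on the temperature. At criticality, Markov chain methods take polynomial time for the Ising and three-state Potts models \cite{JS,GL}.

Here we introduce the \emph{quadrature tensor renormalization group} (QTRG), a deterministic algorithm whose cost is smaller than any power of $L/\varepsilon$. To our knowledge it is the first coarse-graining scheme with a proof of superpolynomial convergence at an interacting critical point. The work is entirely analytical, and no numerical experiments are reported.

Sect.~\ref{sec:over} explains the idea and states the results, and Sect.~\ref{sec:alg} specifies the algorithm. The error bound is derived in Sect.~\ref{sec:acc}, and Sect.~\ref{sec:disc} discusses related ideas and limitations. The mixing condition is verified in the Appendix.

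\section{Overview}\label{sec:over}

Consider spins $\sigma_u\in\{1,\dots,d\}$ on the square lattice, with the same strictly positive weight $A_0$ for the four spins around every plaquette. Let $Z_L$ be the partition function on the $L\times L$ torus, and let $f=\lim L^{-2}\ln Z_L$ be the reduced free energy density.

TRG and CTRG compress the indices along a side of a block. At criticality the number of states needed grows with the block, because there are correlations on every scale around the ends of the side. QTRG avoids this growth by treating the segments of a coarse grid in a particular order. Short segments through the grid points come first. Every later segment is treated \emph{conditionally} on the spins of the earlier segments that it touches. Each segment then sees the remaining variables only through a ring of fixed shape, and such a ring transmits few independent functions, whatever its size. The sum over the spins of the segment can thus be replaced by a quadrature rule, that is, a short list of configurations with positive weights. The rules at one scale are built by concatenating those of the previous scale and pruning the result.

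The property that we need of a ring is the following. Let $R$ be a lattice rectangle, possibly flattened to a segment. For an integer $t\ge1$, let $R_t$ be obtained by moving each side outward by $t$, and let $|\partial R_t|$ be its perimeter. Let $S$ be empty, or a lattice row or column that meets $R$. Freeze the spins of $S$ strictly between $\partial R$ and $\partial R_t$ to arbitrary values. Write $K(\zeta,\xi)$ for the partition function of the plaquettes between the two contours, given configurations $\zeta$ on $\partial R$ and $\xi$ on $\partial R_t$. We call the model \emph{$\kappa$-mixing}, with $\kappa\ge1$, if for all such choices
\begin{equation}\label{eq:mix}
\frac{K(\zeta,\xi)\,K(\zeta',\xi')}{K(\zeta,\xi')\,K(\zeta',\xi)}\le \exp\!\Big(\kappa\,\frac{|\partial R_t|}{t}\Big).
\end{equation}
The right side depends only on the shape of the ring, so a finite correlation length is not required.

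Costs below count operations on real numbers, with a singular value decomposition (SVD) counted as polynomial in the size of the matrix.

\begin{theorem}\label{th:main}
For a $\kappa$-mixing model there are positive constants $\alpha,c,\chi_0$, depending only on $d$ and $\kappa$, with the following property. Let $L\ge4$ be a power of two, and let $\chi\ge\chi_0$ satisfy $L^\alpha e^{-c\ln^2\chi}\le1$. Then QTRG with lists of length at most $\chi$ returns $\tilde Z$ with
\begin{equation}\label{eq:main}
|\ln\tilde Z-\ln Z_L|\le L^\alpha e^{-c\ln^2\chi}
\end{equation}
in $O(\chi^\gamma\log L)$ operations, where $\gamma$ is an absolute constant. In particular, relative error $\varepsilon$ in $Z_L$ costs $\exp[O(\sqrt{\ln(L/\varepsilon)})]$ operations.
\end{theorem}

For the $q$-state Potts model we use the bond weight $1+v\,\delta_{\sigma\sigma'}$, shared equally between the two adjacent plaquettes. The range $T\ge T_c$ corresponds to $0\le v\le\sqrt q$. The Ising model in a field is the case $q=2$, with spins $\pm1$ and an extra weight $e^{h\sigma}$ on each site.

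\begin{theorem}\label{th:mix}
There is an absolute constant $\kappa$ such that the three-state Potts model, and the Ising model in any real field $h$, are $\kappa$-mixing for all $T\ge T_c$.
\end{theorem}

\begin{corollary}
For the three-state Potts model at every $T>0$, and for the Ising model at every $T\ge T_c$ and every $h$, QTRG gives $f$ with error $O(e^{-c'\ln^2\chi})$. Hence $n$ digits of $f$ cost $\exp[O(\sqrt n)]$ operations. The constants are independent of $T$ and $h$.
\end{corollary}

The bulk free energy is known exactly for the zero-field Ising model, and for the Potts model at $T_c$ \cite{Baxter}. The corollary covers the surrounding parameters, for which no solution is known, and it does not deteriorate as the critical point is approached.

\section{Algorithm}\label{sec:alg}

\subsection{The coarse network}

At level $k\ge0$ we set $\ell=16^k$ and $a=(\ell-1)/5$. The \emph{grid} consists of the sites with a coordinate divisible by $\ell$, and it divides the lattice into $\ell\times\ell$ \emph{faces}. Grid lines meet at \emph{junctions}. Give each junction an orientation, horizontal or vertical. The grid then splits into straight \emph{pieces} of three types:
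\begin{itemize}
\item a \emph{bar} of $2a+1$ sites, centered on each junction and lying along its orientation;
\item two \emph{stems} of $a$ sites each, perpendicular to the bar and completing it to a cross;
\item a \emph{link} of $\ell-2a-1$ sites between each pair of neighboring crosses.
\end{itemize}
A bar has no \emph{ancestors}, and the ancestor of a stem is its bar. The ancestors of a link are the two pieces that it abuts, together with their ancestors. We call $I'$ a \emph{descendant} of $I$ if $I$ is an ancestor of $I'$. A set of pieces is \emph{closed} if it contains the ancestors of its members.

A \emph{word} is a spin configuration on a piece or a set of pieces. Up to translation there are two bars, four stems and two links. For each of these, and each \emph{context}, we store a nonempty list of at most $\chi$ distinct words with positive weights. A context specifies the orientations at the adjoining junctions and listed words on all ancestors. The lists define a function $\mu_I$ of the spins on a piece $I$ and its ancestors. It equals the stored weight if all these words are listed, and vanishes otherwise. A word on a closed set is \emph{admissible} if all of its factors $\mu_I$ are positive. An admissible word extends to any larger closed set, by filling in bars, then stems, then links.

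We also store a face tensor $A$. The boundary of a face $F$ is covered by a closed set of four bars, four stems and four links. For each choice of corner orientations and each admissible word on these pieces, $A$ has one positive entry. It approximates the exact partition function $Z_F$ of the face with that boundary.

At level $0$ a bar is one site, listed with all $d$ values and unit weights. Stems and links are empty and have unit weight, and $A=A_0$.

Let $Q$ be a rectangle of faces and $P$ a closed set covering $\partial Q$. For an admissible word $\sigma_P$ define
\begin{equation}\label{eq:Zt}
\tilde Z_Q(\sigma_P)=\sum\ \prod_{I\subset Q,\ I\notin P}\mu_I\ \prod_{F\subset Q}A_F ,
\end{equation}
where the sum runs over the listed words of the pieces in the first product. The same formula, with $P$ empty and all junctions horizontal, defines $\tilde Z$ on a torus. This is a homogeneous square-lattice network with nonnegative tensors and bond dimension at most $\chi^5$: the bond across a link carries the labels of that link and of its ancestors.

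\subsection{One iteration}

Primes denote level $k+1$, so that $\ell'=16\ell$ and $a'=3\ell+a$. At a new junction, let the old junction have the same orientation. Orient every other old junction on the new grid along its line. Each new piece is then a union of at most $19$ old pieces, and closed sets of new pieces are closed sets of old pieces. A new word is stored as a tuple of old labels, so it is never expanded into spins.

We construct the new lists for bars, then stems, then links. Let $X$ be a new piece, and let $\eta$ be an admissible word on the union $C$ of its ancestors. Up to rotation and translation, $X$ is one of the segments in Table~\ref{tab}. The table also defines a segment $J$. Its neighborhoods $J_r$ are defined as in Sect.~\ref{sec:over}, with $J_0=J$, and $X\subset J_a$. Set $Q=J_{2\ell}$. In $Q\setminus J_a$, the set $C$ is empty for a bar and coincides with the horizontal axis for a stem or link.

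\begin{table}[t]
\caption{A new piece $X$ and the associated segment $J$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $X$ & $J$\\ \hline
bar & $[-a',a']\times\{0\}$ & $[-3\ell,3\ell]\times\{0\}$\\
stem & $\{0\}\times[1,a']$ & $\{0\}\times[0,3\ell]$\\
link & $[a'+1,\ell'-a'-1]\times\{0\}$ & $[3\ell,13\ell]\times\{0\}$
\end{tabular}
\end{ruledtabular}
\end{table}

For this construction, orient the old junctions outside $X\cup C$ horizontally. Let $Y$ consist of the old links along $\partial J_\ell$ and the old bars and stems at the junctions of $\partial J_\ell$, omitting any that lie in $C$. Define $W$ in the same way from $\partial Q$. The sets $C,X,Y,W$ are disjoint, and $C\cup X$, $C\cup Y$, $C\cup W$ are closed. The sites of $Y$ have maximum-norm distance between $\ell-a$ and $\ell+a$ from $J$, and those of $W$ have distance at least $2\ell-a$.

Let $x$ and $y$ range over the words on $X$ and $Y$ that are admissible with $\eta$ at the old level. Write $\mu(x)$ and $\mu(y)$ for the products of their old weights. Fix a word $w_0$ on $W$ that is admissible with $\eta$. The new list is found in three steps.

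(i) \emph{Contract} the old network on $Q$ to obtain the probability distribution
\begin{equation}\label{eq:pi}
\pi(x,y)=\mu(x)\mu(y)\,\frac{\tilde Z_Q(\eta,w_0,x,y)}{\tilde Z_Q(\eta,w_0)} .
\end{equation}
From it form the marginals $\pi(x)$, $\pi(y)$ and the matrix $G(x,y)=\pi(x,y)/[\pi(x)\pi(y)]$.

(ii) \emph{Decompose.} Let $g_x$ be the vector with components $G(x,y)\sqrt{\pi(y)}$. Take the SVD of the matrix with rows $\sqrt{\pi(x)}\,g_x$, and let $\Pi$ project onto its $\chi-2$ dominant right singular vectors (or all of them, if there are fewer). Set $r_x=\|(1-\Pi)g_x\|$.

(iii) \emph{Prune.} Find a probability distribution $p(x)$, supported on at most $\chi$ words, such that
\begin{equation}\label{eq:match}
\sum_x[p(x)-\pi(x)]\,\Pi g_x=0,\quad \sum_x[p(x)-\pi(x)]\,r_x=0 .
\end{equation}
Together with normalization these are at most $\chi$ linear constraints, so Carath\'eodory's construction applies. Start from $p=\pi$. While the support has more than $\chi$ words, move along a null vector of the constraints on that support until a weight vanishes. The new list is the final support, with weights
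\begin{equation}\label{eq:mu}
\mu'(x)=\mu(x)\,p(x)/\pi(x).
\end{equation}

Words that are admissible at the new level are thus admissible at the old level. We complete the iteration by defining $A'$ through Eq.~\eqref{eq:Zt}, with $Q$ a new face, $P$ its twelve boundary pieces, and the interior junctions horizontal.

We iterate until $4\le L/\ell\le32$, and then evaluate $\tilde Z$ on the torus directly. Every network that is contracted has at most $N=6\cdot32^2$ pieces and faces in total. There are $O(\chi^4)$ contexts and $O(\chi^{12})$ entries of $A$. Each of the $O(\log L)$ iterations, and the final contraction, therefore costs $O(\chi^\gamma)$ for an absolute constant $\gamma$.

\section{Accuracy results}\label{sec:acc}

We write $u=e^{\pm\delta}u'$ for $e^{-\delta}u'\le u\le e^{\delta}u'$. The symbols $\Prb$ and $\E$ refer to the exact Gibbs distribution on a large torus. We use its Markov property throughout: fixing the spins on a contour makes the inside independent of the outside.

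For a piece $I$, let $\Sigma_I$ be the grid with $I$ and its descendants removed. We call a level \emph{$\delta$-accurate} if, for all orientations, every entry of the face tensor satisfies $A_F=e^{\pm\delta}Z_F$, and every piece satisfies
\begin{equation}\label{eq:acc}
\E[\,\mu_I\mid\sigma_{\Sigma_I}]=e^{\pm\delta}
\end{equation}
whenever its ancestors carry an admissible word. The other spins on $\Sigma_I$ are arbitrary. Since $\Sigma_I$ encloses the two or four faces adjacent to $I$, Eq.~\eqref{eq:acc} is the same statement on every torus with at least four faces per side. Level $0$ is $0$-accurate.

The first lemma shows that the quadrature rules can be removed one at a time.

\begin{lemma}\label{lem:restore}
Suppose a level is $\delta$-accurate, and let $P\subset P^+$ be closed sets. Fix spins on $P$ that are admissible on those ancestors of pieces of $P^+\setminus P$ that lie in $P$. Then
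\begin{equation}\label{eq:restore}
\E\Big[\prod_{I\in P^+\setminus P}\mu_I\,\Big|\,\sigma_P\Big]=e^{\pm|P^+\setminus P|\,\delta}.
\end{equation}
Moreover, each network contracted in Sect.~\ref{sec:alg} satisfies
\begin{equation}\label{eq:net}
\tilde Z_Q(\sigma_P)=e^{\pm N\delta}Z_Q(\sigma_P),
\end{equation}
where $Z_Q(\sigma_P)$ is the exact sum over the spins of $Q$ outside $P$. The same holds on the final torus.
\end{lemma}

\begin{proof}
Since $P$ is closed, some $I\in P^+\setminus P$ has no descendant in $P^+$. Then $P^+\setminus\{I\}$ is closed and lies in $\Sigma_I$, so the other factors in Eq.~\eqref{eq:restore} are functions of $\sigma_{\Sigma_I}$. Where their product is nonzero, the ancestors of $I$ are admissible. Conditioning on $\sigma_{\Sigma_I}$ therefore replaces $\mu_I$ by $e^{\pm\delta}$, and Eq.~\eqref{eq:restore} follows by induction.

All terms in Eq.~\eqref{eq:Zt} are nonnegative, so replacing each $A_F$ by $Z_F$ costs a factor $e^{\pm\delta}$ per face. The resulting sum is $Z_Q(\sigma_P)$ times the expectation in Eq.~\eqref{eq:restore}, with $P^+$ obtained by adding the pieces inside $Q$. This proves Eq.~\eqref{eq:net}.
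\end{proof}

We now examine the exact counterpart of the matrix $G$. Let $\Prb_w$ and $\E_w$ denote conditioning on $\eta$ and on an arbitrary word $w$ on $W$, and put $\Prb_0=\Prb_{w_0}$. Define
\begin{equation}
G_0(x,y)=\frac{\Prb_0(x,y)}{\Prb_0(x)\Prb_0(y)},\qquad \rho_w(y)=\frac{\Prb_w(y)}{\Prb_0(y)} .
\end{equation}

\begin{lemma}\label{lem:rank}
For a $\kappa$-mixing model, $G_0\le B$ and $\rho_w\le B$ with $B=e^{60\kappa}$. There is also a constant $b=b(d,\kappa)$ such that, for every integer $m\ge4$, some matrix $G_1$ of rank at most $e^{bm}$ satisfies
\begin{equation}\label{eq:rank}
\max_{x,y}|G_0(x,y)-G_1(x,y)|\le e^{-m(m-3)} .
\end{equation}
\end{lemma}

\begin{proof}
Consider a ring between $\partial J_r$ and $\partial J_{r+t}$, with $a\le r<r+t\le2\ell-a$. The conditioned spins strictly inside it are those of $C$, which form a set $S$ as in Eq.~\eqref{eq:mix}. The joint law of the two contour configurations thus has the form $u(\zeta)K(\zeta,\xi)u'(\xi)$. Let $D$ be an upper bound for $\kappa|\partial J_{r+t}|/t$. Clear the denominator in Eq.~\eqref{eq:mix} and sum over $\zeta'$ with weight $u(\zeta')$. This gives the first of the inequalities
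\begin{equation}\label{eq:ratio}
\Prb(\zeta|\xi,\eta)\le e^D\Prb(\zeta|\xi',\eta),\quad
\frac{\Prb_0(\zeta,\xi)}{\Prb_0(\zeta)\Prb_0(\xi)}\le e^D ,
\end{equation}
and the second follows by averaging over $\xi'$.

All perimeters here are at most $36\ell$. The ring from $r=a$ to $\ell-a$, and the ring from $\ell+a$ to $2\ell-a$, both have width $t_0=\ell-2a>3\ell/5$. We may take $D=60\kappa$ for each. The outer ring separates $Y$ from $W$. The first inequality in Eq.~\eqref{eq:ratio}, averaged over $\xi$ with $\Prb_w$ and over $\xi'$ with $\Prb_0$, therefore gives $\rho_w\le B$. For the inner ring, let $\Gamma(\zeta,\xi)$ be the ratio in the second inequality. The Markov property gives
\begin{equation}\label{eq:avg}
G_0(x,y)=\sum_{\zeta,\xi}\Prb_0(\zeta|x)\,\Gamma(\zeta,\xi)\,\Prb_0(\xi|y),
\end{equation}
so that $G_0\le B$.

If $t_0<m$, then $X$ has at most $10\ell<17m$ sites. In this case $G_1=G_0$ has rank at most $d^{17m}$, which suffices.

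Otherwise, cut the inner ring into $m$ concentric rings of width at least $t_0/2m$. Each obeys Eq.~\eqref{eq:ratio} with $D=120\kappa m$. The contour configurations $\xi_0,\dots,\xi_m$ form a Markov chain under $\Prb_0$. Let $\Gamma_i(\xi_{i-1},\xi_i)\le e^D$ be the ratio in Eq.~\eqref{eq:ratio} for the $i$th ring. Let $T_i$ be the operator with this kernel between the $L^2$ spaces of the two marginals. Then
\begin{equation}\label{eq:chain}
\Gamma(\xi_0,\xi_m)=\big\langle\Gamma_1(\xi_0,\cdot),\,T_2\cdots T_{m-1}\Gamma_m(\cdot,\xi_m)\big\rangle .
\end{equation}
The mean of $\Gamma_i$ over either argument is one, so the mean of $\Gamma_i^2$ over either argument is at most $e^D$. The two vectors in Eq.~\eqref{eq:chain} thus have norm at most $e^{D/2}$, and the squared singular values of each $T_i$ sum to at most $e^D$.

Keeping the $\lceil e^{3D}\rceil$ largest singular values splits $T_i=U_i+V_i$, with $\operatorname{rank}U_i\le\lceil e^{3D}\rceil$ and $\|V_i\|\le e^{-D}$. Now
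\begin{multline}
T_2\cdots T_{m-1}=V_2\cdots V_{m-1}\\
+\sum_{i=2}^{m-1}V_2\cdots V_{i-1}U_iT_{i+1}\cdots T_{m-1}.
\end{multline}
The sum has rank at most $m\lceil e^{3D}\rceil\le e^{bm}$ for a suitable $b$. Dropping the first term changes every entry of Eq.~\eqref{eq:chain} by at most $e^De^{-D(m-2)}\le e^{-m(m-3)}$. The averaging in Eq.~\eqref{eq:avg} increases neither the rank nor this error.
\end{proof}

Take $m=\lfloor b^{-1}\ln(\chi-2)\rfloor$. For suitable $c$ and all $\chi\ge\chi_0\ge d$, we obtain a matrix $G_1$ of rank at most $\chi-2$ whose entrywise error is at most
\begin{equation}
\varepsilon_\chi=e^{-c\ln^2\chi}.
\end{equation}
This holds at every level. It remains to show that an iteration amplifies earlier errors by a factor that is independent of both $\chi$ and $\ell$.

\begin{lemma}\label{lem:step}
Let $\Lambda=102NB^2$. If level $k$ is $\delta$-accurate and $\delta'=\Lambda(\delta+\varepsilon_\chi)\le1$, then level $k+1$ is $\delta'$-accurate.
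\end{lemma}

\begin{proof}
The new face tensor is accurate to $N\delta$ by Eq.~\eqref{eq:net}. For a new list, apply Eq.~\eqref{eq:net} to the closed set $C\cup W$, with neither, one or both of $X$ and $Y$ added. This gives
\begin{align}
\pi(x,y)&=e^{\pm2N\delta}\mu(x)\mu(y)\Prb_0(x,y),\label{eq:pixy}\\
\pi(x)&=e^{\pm2N\delta}\mu(x)\Prb_0(x),\nonumber\\
\pi(y)&=e^{\pm2N\delta}\mu(y)\Prb_0(y).\label{eq:piy}
\end{align}
The weights cancel in $G$, so $G=e^{\pm6N\delta}G_0$. Since $6N\delta\le1$,
\begin{equation}
|G-G_1|\le s,\qquad s=12BN\delta+\varepsilon_\chi .
\end{equation}
The truncated SVD is optimal in the Frobenius norm, and hence
\begin{equation}
\sum_x\pi(x)r_x^2\le\sum_{x,y}\pi(x)\pi(y)|G-G_1|^2\le s^2 .
\end{equation}

Let $H(y)=\sum_xp(x)G(x,y)$, and note that $\sum_x\pi(x)G(x,y)=1$. The two constraints in Eq.~\eqref{eq:match} give
\begin{align}
\Big(\sum_y\pi(y)[H(y)-1]^2\Big)^{1/2}
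&=\Big\|\sum_x[p(x)-\pi(x)]g_x\Big\|\nonumber\\
&\le\sum_x[p(x)+\pi(x)]r_x\nonumber\\
&=2\sum_x\pi(x)r_x\le2s .\label{eq:H}
\end{align}

We convert this mean-square estimate into one that holds for every $w$. Lemma~\ref{lem:restore}, with $P=C\cup W\cup X$ and $P^+=P\cup Y$, shows that $\mu(y)$ has conditional mean $e^{\pm N\delta}$ given $\eta$ and any spins on $W\cup X$. Also $\Prb_w(x,y)=\Prb_0(x,y)\rho_w(y)$, because $Y\cup C$ covers a contour separating $X$ from $W$. Using Eqs.~\eqref{eq:mu} and \eqref{eq:pixy},
\begin{align}
\E_w[\mu'(x)]&=e^{\pm N\delta}\sum_{x,y}\mu'(x)\mu(y)\Prb_0(x,y)\rho_w(y)\nonumber\\
&=e^{\pm3N\delta}\sum_y\pi(y)\rho_w(y)H(y).
\end{align}
By Eq.~\eqref{eq:piy},
\begin{equation}
\sum_y\pi(y)\rho_w(y)=e^{\pm2N\delta}\E_w[\mu(y)]=e^{\pm3N\delta}.
\end{equation}
By Eq.~\eqref{eq:H} and $\rho_w\le B$, inserting $H(y)$ changes this sum by at most $2Bs$. Since $e^{3N\delta}<2$ and $8Bs\le1$, we conclude that
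\begin{equation}\label{eq:final}
\big|\ln\E_w[\mu'(x)]\big|\le6N\delta+8Bs\le\delta' .
\end{equation}

Averaging over the spins of $W\setminus\partial Q$ gives the same bound when we condition only on $C\cup\partial Q$. Conditioning in addition on the new-level set $\Sigma_X$ has no effect. Indeed, for a bar or link, any site of $\Sigma_X$ in the interior of $Q$ belongs to $C$. For a stem there are further sites below the axis, but $C$ screens these from $X$. A final average over the spins of $\partial Q\setminus\Sigma_X$ gives Eq.~\eqref{eq:acc} at the new level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By induction, level $k$ is $(2\Lambda)^k\varepsilon_\chi$-accurate as long as this quantity is at most one. Choose $\alpha$ with $4^\alpha\ge2\Lambda$. The last level has $L\ge4\cdot16^k$, so $N(2\Lambda)^k\le L^\alpha$ and the induction reaches that level. Eq.~\eqref{eq:net} on the torus now gives Eq.~\eqref{eq:main}. The cost was counted in Sect.~\ref{sec:alg}. The last assertion follows by taking $\ln\chi=O(\sqrt{\ln(L/\varepsilon)})$.
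\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose $v\le\sqrt q$. Cutting the torus, or the infinite lattice, into $L\times L$ boxes removes $2L$ bonds per box, each with weight between $1$ and $1+v$. Therefore $|L^{-2}\ln Z_L-f|\le2\ln(1+v)/L$, whatever the field. Take $L$ to be the largest power of two with $L^{\alpha+1}\varepsilon_\chi\le1$. By Theorems~\ref{th:main} and \ref{th:mix}, the total error is $O(1/L)=O(e^{-c'\ln^2\chi})$, with $c'=c/(\alpha+1)$. For the Potts model with $v>\sqrt q$, use the duality relation $f(v)=f(q/v)+\ln(v^2/q)$ \cite{Baxter}.
\end{proof}

The proof of Lemma~\ref{lem:restore} bounds the error in $\ln Z$ by $6\delta$ per face on a torus of any length. The transfer matrix of the last network thus also gives the free energy density of an infinite periodic strip of width $L$, within the bound of Eq.~\eqref{eq:main}.

\section{Discussion}\label{sec:disc}

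CTRG lowers the power of $\chi$ in the cost of a step, but takes $L$ steps and keeps the power-law error of TRG. QTRG takes $O(\log L)$ steps and changes the law of convergence. Its error has the form $\exp(-c\ln^2\chi)$ that is familiar from the corner spectra of \emph{gapped} integrable models \cite{OHA}. Here that form persists at criticality, for a network whose bond dimension is the same at every level. The exponent $\alpha$ allows for the growth of relevant perturbations under coarse-graining, and this growth only affects the cost through $\ln\chi=O(\sqrt{\ln(L/\varepsilon)})$.

Several ingredients have precedents. Like CTRG, the method fixes each truncation by contracting a small patch. Nonnegative tensors appear in Ref.~\onlinecite{TNRplus}, and the selection of a subset of indices in Ref.~\onlinecite{Skel}. Retaining what a block shares with its environment across a buffer is the principle of Ref.~\onlinecite{RSMI}. Fixing spins around the junctions resembles the cutting of holes at lattice vertices in conformal field theory \cite{BR}. Repeated Carath\'eodory pruning is the recombination method of Litterer and Lyons \cite{LL}, and the extra constraint on the residual in Eq.~\eqref{eq:match} is adapted from Hayakawa, Oberhauser and Lyons \cite{HOL}. The factorization in Lemma~\ref{lem:rank} is a lattice analogue of nuclearity arguments in quantum field theory \cite{BDL}. The new element is the hierarchy of conditional rules, which reproduces itself from one scale to the next with a bounded amplification of errors.

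The limitations are substantial. With the direct summation used here, $\gamma$ is in the thousands, and the proved value of $c$ is very small. We make no claim that QTRG outperforms CTRG or TNR at accessible accuracies, or that its rate is optimal. The weights must be positive. Theorem~\ref{th:mix} does not cover the Ising model below $T_c$. Nor does it cover the four-state Potts model, for which the crossing estimate used in the Appendix is expected to fail \cite{DMT}.

Smaller patches and more economical contractions may lead to a practical version. It would also be interesting to extend the hierarchy to the cubic lattice, where an analogue of Eq.~\eqref{eq:mix} at criticality would first have to be established.

\appendix

\section{Mixing in the Potts and Ising Models}

This appendix proves Theorem~\ref{th:mix}. Factors of $K$ that depend on $\zeta$ alone or on $\xi$ alone cancel in Eq.~\eqref{eq:mix}. We therefore keep only the bonds that have an endpoint strictly between the contours, or that join the two contours. At most $|\partial R_t|$ of these touch $\partial R_t$, so the ratio is at most $(1+v)^{2|\partial R_t|}$. This settles $t<8$, and we assume $t\ge8$ from now on.

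We use standard properties of the random-cluster model \cite{Grimmett}: the Edwards--Sokal coupling, the FKG inequality, and monotonicity in $v$ and in the boundary condition. We also use two published results.

(a) \emph{Crossing estimate} (Ref.~\onlinecite{DMT}, Theorem 1.2, extending Ref.~\onlinecite{DST}). For $1\le q<4$ there is $c_0>0$ with the following property. In the critical random-cluster model on a rectangle with aspect ratio at most three, and with any boundary condition, two given opposite sides are joined by an open path with probability at most $1-c_0$. By monotonicity this holds for all $v\le\sqrt q$.

(b) \emph{Boundary influence} (Ref.~\onlinecite{DSS}, Theorem 1.1). Consider a ferromagnetic Ising model on a finite graph, with a set of boundary spins fixed to be all $+$ or all $-$. For any other site $o$, the difference $\langle\sigma_o\rangle_+-\langle\sigma_o\rangle_-$ with arbitrary site fields in $[-\infty,\infty]$ is at most its value with all fields zero.

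\subsection{Zero field, $q=2,3$}

We first bound the ratio by a connection probability, using a coupling of the type familiar from Ref.~\onlinecite{Alex}. Call the sites of the two contours, and those of $S$ between them, \emph{fixed}. Let $\phi$ be the random-cluster measure on the ring with all fixed sites wired together. Let $\mathcal E$ be the event that no open path joins $\partial R$ to $\partial R_t$ with all of its intermediate sites unfixed.

Let $\theta\ge1$ be the ratio in Eq.~\eqref{eq:mix}. Allow the outer contour to take the two values $\xi$ and $\xi'$. Choose their prior weights so that the odds of $\xi$ against $\xi'$ are $\theta^{1/2}$ when the inner contour is $\zeta$. They are then $\theta^{-1/2}$ when it is $\zeta'$. In any coupling of these two systems, the outer contours agree with probability at most $2/(1+\sqrt\theta)$.

Let $\omega$ and $\omega'$ be the Edwards--Sokal bond configurations of the two systems, and let $\bar\omega$ have law $\phi$. Given the spins on the fixed sites, the law of $\omega$ is $\phi$ conditioned on a decreasing event, namely that fixed sites with different spins are not connected. Suppose some bonds have been revealed, with $\omega\le\bar\omega$ on them. By FKG and monotonicity, the next bond is conditionally no more likely to be open in $\omega$ than in $\bar\omega$. This remains true after averaging over the outer contour, and it holds equally for $\omega'$. We may thus reveal bonds one at a time in all three configurations, using a common uniform random variable for each bond, while maintaining $\omega,\omega'\le\bar\omega$.

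Start with $V=\partial R$, and successively reveal the bonds that touch $V$. When a bond is open in $\bar\omega$ and leads to an unfixed site, add that site to $V$. On the event $\mathcal E$, this process ends without finding an open bond from $V$ to $\partial R_t$. Every revealed bond that is open in $\omega$ or $\omega'$ then joins $V$ to $V$ or to a frozen site of $S$. Closed bonds impose no constraint on spins. The conditional law of the spins outside $V$, including the outer contour, is therefore the same in both systems, and we can make them agree. Hence $2/(1+\sqrt\theta)\ge\phi(\mathcal E)$, and so
\begin{equation}\label{eq:theta}
\theta\le4/\phi(\mathcal E)^2 .
\end{equation}

To bound $\phi(\mathcal E)$, tile the plane by squares of side $z=\lfloor t/4\rfloor\ge2$, with $S$ on a line of the tiling if it is nonempty. There are $O(|\partial R_t|/t)$ tiles that meet the middle contour $\partial R_{\lfloor t/2\rfloor}$. Around each of them take the concentric $3z\times3z$ block, whose interior lies strictly between $\partial R$ and $\partial R_t$. In the block take the four $z\times3z$ rectangles that run along its sides. If $S$ passes through the interior of one of these, split it along $S$ into a $z\times z$ and a $z\times2z$ rectangle. We obtain $O(|\partial R_t|/t)$ rectangles with no fixed site in their interiors.

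A path violating $\mathcal E$ visits one of the selected tiles and later reaches the boundary of its block. Suppose that it first does so on the right side; the other cases are the same. After its last preceding visit to the line through the right side of the tile, it crosses the right-hand rectangle, with all intermediate sites in the interior. Those sites avoid $S$, so the crossing stays in one part if the rectangle was split.

Thus $\mathcal E$ occurs if none of our rectangles has such a crossing. For each rectangle, the absence of a crossing is a decreasing event. By (a) and comparison with wired boundary conditions, it has $\phi$-probability at least $c_0$. The FKG inequality gives
\begin{equation}
\phi(\mathcal E)\ge c_0^{\,O(|\partial R_t|/t)} .
\end{equation}
Since $|\partial R_t|/t\ge8$, the factor $4$ in Eq.~\eqref{eq:theta} can be absorbed into the exponent, and Eq.~\eqref{eq:mix} follows.

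\subsection{Ising model in a field}

Write $+$ and $-$ for the constant configurations of a contour, and define
\begin{equation}
\psi(\zeta,\xi)=\ln\frac{K(\zeta,\xi)K(-,-)}{K(\zeta,-)K(-,\xi)} .
\end{equation}
By the FKG inequality, the mixed second difference of $\ln K$ with respect to one spin on each contour is nonnegative, whatever the other contour spins. Summing such differences shows that $\psi$ is nonnegative and increasing in both arguments. Let $\psi_h=\psi(+,+)$. The logarithm of the ratio in Eq.~\eqref{eq:mix} is
\begin{equation}
\psi(\zeta,\xi)+\psi(\zeta',\xi')-\psi(\zeta,\xi')-\psi(\zeta',\xi)\le2\psi_h .
\end{equation}

Now merge the outer contour into a single spin $o$, and regard the frozen spins of $S$ as subject to infinite fields. Choose the field at $o$ so that its odds of being $+$ are $e^{\psi_h/2}$ when the inner contour is $+$. They are then $e^{-\psi_h/2}$ when it is $-$. Result (b), with the inner contour as boundary, reads
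\begin{equation}
2\tanh(\psi_h/4)\le2\tanh(\psi_*/4),
\end{equation}
where $\psi_*$ is the value of $\psi(+,+)$ for $h=0$ and empty $S$. Thus $\psi_h\le\psi_*$, and $\psi_*$ was bounded in the previous subsection. Eq.~\eqref{eq:mix} therefore holds for every $h$, with twice the zero-field constant. This completes the proof of Theorem~\ref{th:mix}.

\begin{thebibliography}{99}
\bibitem{TRG} M. Levin and C. P. Nave, Phys. Rev. Lett. 99, 120601 (2007).
\bibitem{ATRG} D. Adachi, T. Okubo, and S. Todo, {\it Anisotropic tensor renormalization group}, arXiv:1906.02007.
\bibitem{BTRG} D. Adachi, T. Okubo, and S. Todo, {\it Bond-weighted tensor renormalization group}, arXiv:2011.01679.
\bibitem{CTRG} W. Lan and G. Evenbly, {\it Tensor renormalization group centered about a core tensor}, arXiv:1906.09283.
\bibitem{CTM} T. Nishino and K. Okunishi, J. Phys. Soc. Jpn. 65, 891 (1996).
\bibitem{FES1} T. Nishino, K. Okunishi, and M. Kikuchi, Phys. Lett. A 213, 69 (1996).
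\bibitem{FES2} F. Pollmann, S. Mukerjee, A. M. Turner, and J. E. Moore, Phys. Rev. Lett. 102, 255701 (2009).
\bibitem{TNR} G. Evenbly and G. Vidal, Phys. Rev. Lett. 115, 180405 (2015).
\bibitem{Loop} S. Yang, Z.-C. Gu, and X.-G. Wen, Phys. Rev. Lett. 118, 110504 (2017).
\bibitem{TNRplus} M. Bal, M. Mari\"en, J. Haegeman, and F. Verstraete, Phys. Rev. Lett. 118, 250602 (2017).
\bibitem{Skel} L. Ying, Multiscale Model. Simul. 15, 1423 (2017).
\bibitem{Ueda} A. Ueda and M. Oshikawa, Phys. Rev. B 108, 024413 (2023).
\bibitem{Fushio} R. Fushio, K. Cho, Y. Yamamoto, A. Otsuki, and M. Yamazaki, {\it Controlling truncation errors in loop tensor network renormalization}, arXiv:2611.33807.
\bibitem{KR} T. Kennedy and S. Rychkov, J. Stat. Phys. 187, 33 (2022).
\bibitem{Midha} S. Midha, G. M. Sommers, J. Tindall, and D. A. Abanin, arXiv:2604.03228.
\bibitem{Haeg} J. Haegeman, B. Swingle, M. Walter, J. Cotler, G. Evenbly, and V. B. Scholz, Phys. Rev. X 8, 011003 (2018).
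\bibitem{GK} D. Gamarnik and D. Katz, J. Stat. Phys. 137, 205 (2009).
\bibitem{ABMP} S. Adams, R. Brice\~no, B. Marcus, and R. Pavlov, {\it Representation and poly-time approximation for pressure of $\mathbb Z^2$ lattice models in the non-uniqueness region}, arXiv:1508.06590.
\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. 22, 1087 (1993).
\bibitem{GL} R. Gheissari and E. Lubetzky, Commun. Pure Appl. Math. 71, 994 (2018).
\bibitem{Baxter} R. J. Baxter, {\it Exactly Solved Models in Statistical Mechanics} (Academic Press, 1982).
\bibitem{OHA} K. Okunishi, Y. Hieida, and Y. Akutsu, Phys. Rev. E 59, R6227 (1999).
\bibitem{RSMI} M. Koch-Janusz and Z. Ringel, Nat. Phys. 14, 578 (2018).
\bibitem{BR} E. M. Brehm and I. Runkel, J. Phys. A 55, 235001 (2022).
\bibitem{LL} C. Litterer and T. Lyons, Ann. Appl. Probab. 22, 1301 (2012).
\bibitem{HOL} S. Hayakawa, H. Oberhauser, and T. Lyons, {\it Positively weighted kernel quadrature via subsampling}, arXiv:2107.09597.
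\bibitem{BDL} D. Buchholz, C. D'Antoni, and R. Longo, Commun. Math. Phys. 270, 267 (2007).
\bibitem{DMT} H. Duminil-Copin, I. Manolescu, and V. Tassion, {\it Planar random-cluster model: fractal properties of the critical phase}, Probab. Theory Relat. Fields 181, 401 (2021); arXiv:2007.14707.
\bibitem{Grimmett} G. Grimmett, {\it The Random-Cluster Model} (Springer, 2006).
\bibitem{DST} H. Duminil-Copin, V. Sidoravicius, and V. Tassion, Commun. Math. Phys. 349, 47 (2017).
\bibitem{DSS} J. Ding, J. Song, and R. Sun, {\it A new correlation inequality for Ising models with external fields}, Probab. Theory Relat. Fields 186, 477 (2023); arXiv:2107.09243.
\bibitem{Alex} K. S. Alexander, Probab. Theory Relat. Fields 110, 441 (1998).
\end{thebibliography}
\end{document}
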